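\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[textwidth = 14cm]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks = true, allcolors = blue]{hyperref}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ICR}{ICR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bR}{\bm{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}

\title{An exchange proof of the integral Carath\'eodory property for small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

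\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A pointed rational cone of dimension $n$ has the integral Carath\'eodory property if $n$ Hilbert basis elements always suffice to write one of its integer vectors as a non-negative integral combination. Kuhlmann proved that simplicial cones of multiplicity at most five have this property. We give a short, self-contained proof by an exchange argument. It needs no reduction of the dimension, no unimodular cover, and no prior result on three-dimensional cones. The same argument bounds the integer Carath\'eodory rank of a simplicial cone of multiplicity $\Delta\geq 4$ by $n+\Delta-4$, which improves Kuhlmann's general bound by one.

\section{Introduction}
Let $C\subseteq\R^n$ be a full-dimensional pointed rational cone. The monoid $C\cap\Z^n$ has a unique minimal generating set, the \emph{Hilbert basis} of $C$. The \emph{integer Carath\'eodory rank} $\ICR(C)$ is the least $k$ such that each vector of $C\cap\Z^n$ is a non-negative integral combination of at most $k$ members of this set. If $\ICR(C)=n$, as Carath\'eodory's theorem might lead one to expect, then $C$ is said to have the \emph{integral Carath\'eodory property} (ICP). The following general results serve as background and are not used in our proofs.

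\begin{theoreml}[{\citealp[Theorems 2.1 and 2.2]{sebo}}]\label{thm_sebo}
We have $\ICR(C)\leq 2n-2$ for $n\geq 2$, and $\ICR(C)=n$ for $n\leq 3$.
\end{theoreml}

The (ICP) can fail in every dimension $n\geq 6$ \citep{bghmw}. To our knowledge, it is unknown whether it can fail for a \emph{simplicial} cone, that is, for the set $\pos\{\br^1,\ldots,\br^n\}$ of non-negative combinations of linearly independent vectors $\br^1,\ldots,\br^n\in\Z^n$. The number $\left|\det(\br^1,\ldots,\br^n)\right|$ is called the \emph{multiplicity}. Our purpose is to give a simple proof of Kuhlmann's theorem on small multiplicities.

\begin{theorem}[{\citealp[Theorem 1.1]{kuhlmann}}]\label{thm_icp}
If $\br^1,\ldots,\br^n\in\Z^n$ and $1\leq\left|\det(\br^1,\ldots,\br^n)\right|\leq 5$, then
\begin{align*}
\ICR(\pos\{\br^1,\ldots,\br^n\})=n.
\end{align*}
\end{theorem}

A bound for larger multiplicities comes at no extra cost.

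\begin{theorem}\label{thm_icr}
If $\br^1,\ldots,\br^n\in\Z^n$ and $\Delta=\left|\det(\br^1,\ldots,\br^n)\right|\geq 4$, then
\begin{align*}
\ICR(\pos\{\br^1,\ldots,\br^n\})\leq n+\Delta-4.
\end{align*}
\end{theorem}

This strengthens the bound $n+\Delta-3$ that \citet[Theorem 1.2]{kuhlmann} obtained for $6\leq\Delta\leq n$. Both theorems carry over to lower-dimensional simplicial cones, by choosing a basis of the lattice of integer vectors in the linear hull.

The idea is to write an integer vector of the cone as a sum of \emph{as many} non-zero lattice points of the fundamental parallelepiped as possible, plus a non-negative integral combination of the generators. Each generator that occurs provides enough slack to exchange summands without regard to the corresponding coordinate. Only the coordinates of the unused generators matter. If there are at most two of them, then exchanges leave no more distinct summands than unused generators, whatever the multiplicity. If there are at least three, then we can afford three distinct summands, and for multiplicity at most five there are only four candidates. Section~\ref{sec_notation} fixes the notation, Section~\ref{sec_exchange} contains the exchange argument, and Section~\ref{sec_proofs} derives the theorems.

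\subsection{Related work}
The only earlier proof of Theorem~\ref{thm_icp} that we know of is the one in \citep{kuhlmann}. It lowers the dimension by projections, which are controlled by cosets of the dual lattice, until either the three-dimensional case of Theorem~\ref{thm_sebo} applies or one particular four-dimensional cone remains. That cone is covered by eighteen unimodular subcones. The covering is established by a volume computation together with the disjointness of their interiors, whose verification is left to linear programming or software. This route also yields the (ICP) for certain cones of large multiplicity, which we do not consider here. For simplicial cones given by inequalities, \citet[Theorem 4]{aliev} prove analogous results in terms of the determinant of the constraint matrix. Other classes with the (ICP) can be found in \citep{henk,gijswijt}.

Our ingredients have precedents. Maximizing the number of summands is an integral counterpart of the linear program behind the upper bounds of \citet{cook} and \citet{sebo}. Shrinking the support by trading one set of summands for another with the same sum is the method of \citet{eisenbrand}. Our treatment of two coordinates is a standard convexity argument, and it is a relative version of the (ICP) in the plane, which was observed in \citep{cook}. The linear relation that we use for multiplicity five can be read off from the four-dimensional cone in \citep{kuhlmann}. What we add is the restriction to the coordinates of the unused generators, which allows these tools to work directly in any dimension.

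\section{Notation and definitions}\label{sec_notation}
We write $[n]=\{1,\ldots,n\}$ and denote the unit vectors by $\be^1,\ldots,\be^n$. Inequalities and rounding of vectors are understood coordinatewise, and $\langle\bx\rangle=\bx-\lfloor\bx\rfloor$ is the fractional part of $\bx$.

\subsection{Lattices and Hilbert bases}
Let $\bR=(\br^1,\ldots,\br^n)\in\Z^{n\times n}$ with $\Delta=\left|\det\bR\right|\geq1$, and let $C=\pos\{\br^1,\ldots,\br^n\}$. We use the generators as a coordinate system. The lattice $\Lambda=\bR^{-1}\Z^n$ contains $\Z^n$ with index $\Delta$, and $\bR^{-1}$ identifies $C\cap\Z^n$ with the monoid $M=\Lambda\cap\R^n_{\geq0}$. The non-zero classes of $\Lambda/\Z^n$ are represented exactly once by the set
\begin{align*}
P=\bigl(\Lambda\cap[0,1)^n\bigr)\setminus\{\bm 0\},\qquad\text{so}\qquad |P|=\Delta-1.
\end{align*}
A non-zero element of $M$ is \emph{irreducible} if it is not a sum of two non-zero elements of $M$. There are finitely many irreducible elements, and they correspond to the Hilbert basis of $C$ \citep[Section 16.4]{schrijver}. Each $\be^i$ is a positive integral multiple of an irreducible element, namely of the shortest non-zero element of $M$ on its ray.

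\subsection{Decompositions}
A \emph{decomposition} of $\bz\in M$ is an expression
\begin{align*}
\bz=\by^1+\cdots+\by^m+\bd\qquad\text{with }m\geq0,\quad\by^1,\ldots,\by^m\in P,\quad\bd\in\Z^n_{\geq0}.
\end{align*}
We call $\by^1,\ldots,\by^m$ the \emph{summands}; they may repeat. A decomposition exists because $\bz=\langle\bz\rangle+\lfloor\bz\rfloor$. There are only finitely many, since $P$ is a finite set of non-zero, non-negative vectors. To a decomposition we attach its set of distinct summands and its set of \emph{tight} coordinates,
\begin{align*}
S=\{\by^1,\ldots,\by^m\}\qquad\text{and}\qquad T=\{i\in[n]:d_i=0\}.
\end{align*}
We have $\bd=\sum_{i\notin T}d_i\be^i$. Hence, if all summands are irreducible, then $\bz$ is a non-negative integral combination of at most
\begin{align}\label{eq_count}
n+|S|-|T|
\end{align}
irreducible elements.

\section{An exchange lemma}\label{sec_exchange}
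Both theorems rest on the following statement, which holds for every $\Delta$.

\begin{lemma}\label{lemma_key}
Every $\bz\in M$ has a decomposition into irreducible summands such that $|S|\leq|T|$ or $|T|\geq3$.
\end{lemma}

For its proof, we observe that only the tight coordinates can prevent a vector of $P$ from entering a decomposition.

\begin{lemma}\label{lemma_exchange}
Given a decomposition of $\bz$, select some of its summands, possibly none, and let $\bu$ be their sum. Let $\bb\in P$ satisfy $b_i\leq u_i$ for all $i\in T$. Replace the selected summands by $\bb$ and $\bb'=\langle\bu-\bb\rangle$, omitting $\bb'$ if it is zero, and replace $\bd$ by $\bd'=\bd+\lfloor\bu-\bb\rfloor$. The result is a decomposition of $\bz$.
\end{lemma}

\begin{proof}
We have $\bb+\bb'+\bd'=\bu+\bd$ and $\bb'\in P\cup\{\bm0\}$. For $i\in T$, the assumption gives $d'_i\geq0$. For $i\notin T$, the same follows from $d_i\geq1$ and $u_i-b_i>-1$.
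\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_key}]
Let $f(x)=x(1-x)$. Among the decompositions of $\bz$ with the largest number $m$ of summands, choose one that maximizes
\begin{align*}
\Phi=\sum_{i\in T}\sum_{k=1}^m f(y^k_i).
\end{align*}
We first claim that
\begin{align}\label{eq_antichain}
\text{for all }\ba\in S\text{ and }\bb\in P\setminus\{\ba\},\text{ there is an }i\in T\text{ with }b_i>a_i.
\end{align}
Otherwise, Lemma~\ref{lemma_exchange} replaces one copy of $\ba$ by $\bb$ and $\langle\ba-\bb\rangle$. The latter is non-zero since $\ba$ and $\bb$ are distinct points of $[0,1)^n$, so $m$ would increase.

In particular, every $\ba\in S$ is irreducible: if $\ba$ were a sum of two non-zero elements of $M$, either of them would be a vector $\bb\in P\setminus\{\ba\}$ with $\bb\leq\ba$. It remains to show that $|S|\leq|T|$ when $|T|\leq2$.

If $|T|=0$, then $S$ is empty, because Lemma~\ref{lemma_exchange} with $\bu=\bm0$ and any $\bb\in S$ would increase $m$.

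If $|T|=1$, then $|S|\leq1$, because by \eqref{eq_antichain} each of two distinct elements of $S$ would exceed the other in the single tight coordinate.

Now let $|T|=2$, say $T=\{1,2\}$, and suppose that $|S|\geq3$. By \eqref{eq_antichain}, we can name three elements $\ba,\bb,\bc\in S$ so that
\begin{align*}
a_1<b_1<c_1\qquad\text{and}\qquad a_2>b_2>c_2.
\end{align*}
For $i\in T$, the number $a_i+c_i-b_i$ lies strictly between $a_i$ and $c_i$, and hence in $(0,1)$. Thus Lemma~\ref{lemma_exchange} applies with $\bu=\ba+\bc$, and it gives $b'_i=a_i+c_i-b_i>0$ and $d'_i=0$ for $i\in T$. So the new decomposition has $m$ summands, and both coordinates in $T$ are still tight. The contribution of each $i\in T$ to $\Phi$ grows by
\begin{align*}
f(b_i)+f(b'_i)-f(a_i)-f(c_i)=2(b_i-a_i)(c_i-b_i)>0,
\end{align*}
and any coordinate that has become tight contributes a non-negative amount. This contradicts the maximality of $\Phi$.
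\end{proof}

\section{Proofs of Theorems \ref{thm_icp} and \ref{thm_icr}}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_icp}]
Let $\bz\in M$ and take a decomposition as in Lemma~\ref{lemma_key}. By \eqref{eq_count}, we obtain a combination of at most $n$ irreducible elements if $|S|\leq|T|$. So we may assume $|S|>|T|\geq3$. Since $|S|\leq|P|=\Delta-1\leq4$, this forces $\Delta=5$, $|T|=3$, and $S=P$.

The group $\Lambda/\Z^n$ now has order five, so each element of $P$ is an integral multiple of any other modulo $\Z^n$. Consequently, all elements of $P$ have the same set $I$ of non-zero coordinates. As five is odd, $P$ splits into two pairs $\ba,\langle-\ba\rangle$ and $\bb,\langle-\bb\rangle$, and we have
\begin{align*}
\ba+\langle-\ba\rangle=\sum_{i\in I}\be^i=\bb+\langle-\bb\rangle.
\end{align*}
Replace the first pair of summands by the second until $\ba$ or $\langle-\ba\rangle$ no longer occurs. This leaves $\bd$ and $T$ unchanged and removes an element from $S$. Then $|S|\leq3=|T|$, and \eqref{eq_count} is at most $n$. Hence $\ICR(C)\leq n$.

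For the reverse inequality, consider the vectors $(s,s^2,\ldots,s^n)^T\in M$ for $s=1,2,\ldots$\,. A proper linear subspace contains only finitely many of them, because a non-zero polynomial has finitely many roots. So one of them avoids all of the finitely many subspaces spanned by fewer than $n$ irreducible elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_icr}]
For the decomposition in Lemma~\ref{lemma_key}, the number \eqref{eq_count} is at most $n$ if $|S|\leq|T|$, and at most $n+(\Delta-1)-3$ if $|T|\geq3$. Since $\Delta\geq4$, it is at most $n+\Delta-4$ in both cases.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Aliev et~al.(2024)]{aliev}
I.~Aliev, M.~Henk, M.~Hogan, S.~Kuhlmann, and T.~Oertel.
\newblock New bounds for the integer Carath\'eodory rank.
\newblock \emph{SIAM Journal on Optimization}, 34(1):190--200, 2024.

\bibitem[Bruns et~al.(1999)]{bghmw}
W.~Bruns, J.~Gubeladze, M.~Henk, A.~Martin, and R.~Weismantel.
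\newblock A counterexample to an integer analogue of Carath\'eodory's theorem.
\newblock \emph{Journal f\"ur die reine und angewandte Mathematik}, 510:179--185, 1999.

\bibitem[Cook et~al.(1986)]{cook}
W.~Cook, J.~Fonlupt, and A.~Schrijver.
\newblock An integer analogue of Carath\'eodory's theorem.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 40:63--70, 1986.

\bibitem[Eisenbrand and Shmonin(2006)]{eisenbrand}
F.~Eisenbrand and G.~Shmonin.
\newblock Carath\'eodory bounds for integer cones.
\newblock \emph{Operations Research Letters}, 34:564--568, 2006.

\bibitem[Gijswijt and Regts(2012)]{gijswijt}
D.~Gijswijt and G.~Regts.
\newblock Polyhedra with the integer Carath\'eodory property.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 102:62--70, 2012.

\bibitem[Henk and Weismantel(2002)]{henk}
M.~Henk and R.~Weismantel.
\newblock Diophantine approximations and integer points of cones.
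\newblock \emph{Combinatorica}, 22:401--408, 2002.

\bibitem[Kuhlmann(2023)]{kuhlmann}
S.~Kuhlmann.
\newblock Integer Carath\'eodory results with bounded multiplicity.
\newblock arXiv:2306.04264, 2023.

\bibitem[Schrijver(1986)]{schrijver}
A.~Schrijver.
\newblock \emph{Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\bibitem[Seb\H{o}(1990)]{sebo}
A.~Seb\H{o}.
\newblock Hilbert bases, Carath\'eodory's theorem and combinatorial optimization.
\newblock In \emph{Proceedings of the 1st Integer Programming and Combinatorial Optimization Conference}, pages 431--455, 1990.

\end{thebibliography}

\end{document}
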